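# Exponentially many square-free reducts: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grytczuk and Stankiewicz proved that a ternary word can have exponentially many square-free reducts. We derive their theorem from one elementary lemma about walks on a triangle. The proof uses no computer check and no outside result, not even Thue's theorem. The words with many reducts are prefixes of a single word of period 21.

## 1. Introduction

A *square* is a nonempty word $XX$, and a word is *square-free* if none of its factors is a square. A *square reduction* replaces a factor $XX$ by $X$. A *reduct* of a word $W$ is a square-free word obtained from $W$ by a sequence of square reductions. Let $f(n)$ be the largest number of reducts of a ternary word of length $n$.

### Previous results

The main result of Grytczuk and Stankiewicz [4, Theorems 1 and 2] is that $f$ is unbounded, and in fact that $f(n)\ge\alpha^n$ for some $\alpha>1$. (Small $n$ must be excluded, since $f(1)=1$.) Their proof, the simplest I know of, has three ingredients.

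1. A morphism whose three images have length 18 preserves square-freeness. This follows from a criterion of Crochemore and a finite check that is left to a computer or to the reader.
2. A word of length 36 reduces to two of these images, by twelve reductions in all.
3. There are exponentially many ternary square-free words. This theorem of Brandenburg [1] and Brinkhuis [2] (see also [3]) is quoted.

Using the computer-assisted growth rate $1.3$ in the third ingredient, they state the value $\alpha\approx1.0073$.

Leupold [6] had shown earlier that the number of reducts can be exponential, by a construction that to my knowledge needs a fourth letter. One can transfer such examples to three letters with a square-free morphism from [1], but the difficulty then lies in that morphism.

### What is new

We give a new proof of the theorem, in the following explicit form.

**Theorem.** *Let*
$$P=(0121202\;1202010\;2010121)^\infty .$$
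*For every $k\ge1$, some prefix of $P$ of length at most $434k+1$ has at least $4^k$ reducts. Moreover, $f(n)\ge 2^{n/434}$ for all $n\ge9$.*

A single lemma, with a two-case proof, replaces Crochemore's criterion, the finite check and the Brandenburg–Brinkhuis theorem. The second ingredient becomes a block of seven steps and four reductions. Sections 2 and 3 contain the whole proof.

Section 4 is not needed for the theorem. It shows that, with the numerical input used in [4], our construction improves the constant from $1.0073$ to $1.025$.

Our coding of words by steps is a variant of Pansiot's encoding [7]. The run lengths $2,3,4$ below correspond to the edge weights $1,2,3$ in Shur's walks in $K_{3,3}$, and our lemma is in the spirit of his square-freeness criterion [8, Section 2.3]. The seven-step block is adapted from the example $\mathtt{abcbabcbc}$ in [4].

## 2. Walks and mountains

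Take the alphabet to be $\mathbb Z_3$. A *walk* is a word in the two *steps* $u$ (add $1$) and $d$ (subtract $1$). Write $\sigma(w)\in\mathbb Z_3$ for the sum of the steps of a walk $w$.

Started at $0$, a walk with $\ell$ steps spells a ternary word with $\ell+1$ letters. For example, $uuudd$ spells $012021$. This is a bijection from walks to the ternary words that begin with $0$ and have no two equal adjacent letters.

Two factors of such a word are equal exactly when they have the same steps and the same first letter. So squares in the word correspond exactly to factors of the walk of the form
$$sxs,\qquad\text{where $x$ is a single step and }\sigma(sx)=0 .$$
Call such a factor a *repeat*. Note that $s$ cannot be empty. Call a walk *good* if it has no repeat, that is, if it spells a square-free word. Reducing a square replaces the repeat $sxs$ by $s$. In particular, a reduction of a walk can be carried out inside any longer walk.

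A *mountain* is a walk $u^ad^b$ with $a,b\in\{2,3,4\}$. Its *ascent* is $u^a$ and its *descent* is $d^b$. A *valley* is the point between the two steps of a factor $du$. In a product of mountains, the valleys are exactly the junctions between consecutive mountains. Hence the product determines its mountains.

**Lemma.** *Let $x_1\cdots x_n$ be a good walk, and let $M_1,\dots,M_n$ be mountains with $\sigma(M_i)=\sigma(x_i)$ for all $i$. Suppose that:*

**(a)** *any two of the $M_i$ with the same ascent are equal;*

**(b)** *whenever the descent of $M_i$ and the ascent of $M_{i+1}$ have the same length, that length is $4$.*

*Then $M_1\cdots M_n$ is good.*

**Proof.** Suppose that $M_1\cdots M_n$ contains a repeat $sxs$.

*Case 1: $s$ has no factor $du$.* Then $s=u^id^j$.

Suppose $i=0$ or $j=0$. Every maximal run of equal steps has length at least $2$, so $x$ equals its neighbours and $sxs$ lies in one run. Now $\sigma(sx)=0$ gives $|sx|\ge3$. The run therefore has length at least $5$, which is impossible.

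So $i,j\ge1$. In
$$sxs=u^i\,(d^jxu^i)\,d^j ,$$
the bracketed factor is a whole descent followed by a whole ascent, and its sum is $\sigma(sx)=0$. Their two lengths lie in $\{2,3,4\}$ and agree modulo $3$, so they are equal. By (b), both are $4$. If $x=d$, then $i=4$ and $sxs$ begins with $u^4d^4$. If $x=u$, then $j=4$ and $sxs$ ends with $u^4d^4$. Either way, one of the given mountains is $u^4d^4$. This is impossible, since each of them has sum $\pm1$.

*Case 2: $s$ has a factor $du$.* Cut $s$ at its first and last valleys, which may coincide. This gives $s=pVq$, where $V$ is a possibly empty product of mountains and neither $p$ nor $q$ contains $du$. Then
$$sxs=p\;V\,(qxp)\,V\;q .$$
The factor $qxp$ begins and ends at valleys. A valley inside it can only lie just before $x$ (if $x=u$) or just after $x$ (if $x=d$). So $qxp$ consists of one or two mountains.

- If $qxp$ is one mountain $N$, put $T=V$.
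- If $qxp$ is a product $MN$ of two mountains, then $M=q$ or $M=qd$. Since descents have length at least $2$, the walk $q$ consists of the whole ascent of $M$ followed by at least one $d$. Hence the mountain that begins with the final $q$ of $sxs$ has the same ascent as $M$. By (a), it equals $M$. Put $T=VM$.

In both cases $TNT$ is a product of consecutive mountains from $M_1,\dots,M_n$, and
$$\sigma(TN)=\sigma(Vqxp)=\sigma(sx)=0 .$$
Replace each mountain of $TNT$ by the step with the same sum. The result is a repeat in $x_1\cdots x_n$, a contradiction. ∎

## 3. Proof of the theorem

### Step 1. A map that preserves good walks

Define a morphism on walks by
$$\Phi(u)=u^3d^2,\qquad \Phi(d)=u^4d^2 .$$
These mountains have sums $1$ and $2=-1$. Their ascents differ, and no ascent has the length of a descent. By the lemma, $\Phi$ maps good walks to good walks. It is injective because a product of mountains determines its mountains.

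In particular, the walks $u,\Phi(u),\Phi^2(u),\dots$ are good. Their prefixes give good walks of every length.

### Step 2. A common ancestor

Let $G=uuduudd$. It spells $01212021$ and has sum $1$, so $G^m$ spells the prefix of $P$ of length $7m+1$. The words spelled by $G$ and $GG$ reduce as follows, with the square to be reduced in parentheses:
$$
\begin{aligned}
G:&\quad 0(12\,12)021\;\to\;012021,\\
GG:&\quad 01(2120\,2120)20102\;\to\;0(12\,12)020102\;\to\;01(20\,20)102\;\to\;0120102 .
\end{aligned}
$$
The two results are spelled by $u^3d^2$ and $u^4d^2$. Thus $G$ reduces to $\Phi(u)$, and $GG$ reduces to $\Phi(d)$.

Define the *weight* of a walk by counting $1$ for each $u$ and $2$ for each $d$. Reducing block by block, we see that $G^m$ reduces to $\Phi(w)$ for every walk $w$ of weight $m$. Together with Step 1, this gives:

> $(\ast)$ The prefix of $P$ of length $7m+1$ has at least as many reducts as there are good walks of weight $m$.

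### Step 3. Many good walks of the same weight

Take a good walk $t$ with $k$ steps, and put $z=\Phi(t)$. Then $z$ is good, and it has at most $4k$ steps $u$ and exactly $2k$ steps $d$. Replace each step of $z$ by a mountain according to the following table, making all choices independently.

| Step of $z$ | Mountain | Sum in $\mathbb Z_3$ | Weight |
|---|---|---|---|
| $d$ | $u^3d^4$ | $-1$ | $11$ |
| $u$ not followed by $u$ | $u^2d^4$ | $1$ | $10$ |
| $u$ followed by $u$ | $u^2d^4$ or $u^4d^3$ | $1$ for both | $10$ for both |

The three mountains used have different ascents, so (a) holds. The only descent of length other than $4$ is $d^3$. It is always followed by the ascent $u^2$ or $u^4$, so (b) holds. By the lemma, every resulting walk is good.

Each of the $k$ ascents of $z$ has length at least $3$, so the last row of the table applies at least $2k$ times. Different choices give different walks. We therefore obtain at least $4^k$ good walks, all of the same weight
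$$m\le 10\cdot4k+11\cdot2k=62k .$$
By $(\ast)$, the prefix of $P$ of length $7m+1\le434k+1$ has at least $4^k$ reducts. This is the first assertion of the theorem.

### All lengths

The function $f$ is nondecreasing, because doubling a letter of $W$ gives a word that reduces to $W$.

For $n\ge435$, put $k=\lfloor (n-1)/434\rfloor\ge1$. Then $n\le434(k+1)\le868k$, so
$$f(n)\ge4^k\ge2^{n/434}.$$

For $9\le n\le434$, we have $f(n)\ge2\ge2^{n/434}$, because the word $012101212$ has two different reducts:
$$01210(12\,12)\to0121012,\qquad (0121\,0121)2\to0(12\,12)\to012 .$$
This completes the proof. ∎

## 4. A better constant

Let $S(\ell)$ be the number of ternary square-free words of length $\ell$. It is known, by a computer-assisted proof, that $\gamma=\lim_{\ell\to\infty}S(\ell)^{1/\ell}$ satisfies $\gamma>1.3$ (Kolpakov [5]; see also [9]). This is the numerical input behind the constant in [4], and we use it only here.

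**Corollary.** *We have $\liminf_{n\to\infty} f(n)^{1/n}\ge\gamma^{2/21}>1.025$.*

**Proof.** Put $\ell=\lfloor2(n-1)/21\rfloor$. There are $S(\ell+1)/3$ good walks with $\ell$ steps, and their weights take at most $\ell+1$ values. Exchanging $u$ and $d$ preserves goodness and changes weight $m$ to $3\ell-m$. So at least half of these walks have weight at most $3\ell/2$.

Hence some weight $m\le3\ell/2$ is shared by at least $S(\ell+1)/(6(\ell+1))$ good walks. Since $7m+1\le n$, statement $(\ast)$ and the monotonicity of $f$ give
$$f(n)\ge\frac{S(\ell+1)}{6(\ell+1)} .$$
Taking $n$th roots proves the claim. ∎

## References

[1] F.-J. Brandenburg, Uniformly growing $k$-th power-free homomorphisms, *Theoret. Comput. Sci.* 23 (1983), 69–82.

[2] J. Brinkhuis, Non-repetitive sequences on three symbols, *Quart. J. Math. Oxford* (2) 34 (1983), 145–149.

[3] S. B. Ekhad and D. Zeilberger, There are more than $2^{n/17}$ $n$-letter ternary square-free words, *J. Integer Seq.* 1 (1998), Article 98.1.9.

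[4] J. Grytczuk and S. Stankiewicz, Square-free reducts of words, arXiv:2011.12822 (2020).

[5] R. Kolpakov, Efficient lower bounds on the number of repetition-free words, *J. Integer Seq.* 10 (2007), Article 07.3.2.

[6] P. Leupold, Compression via unduplication, *RIMS Kôkyûroku* 1769 (2011).

[7] J.-J. Pansiot, À propos d'une conjecture de F. Dejean sur les répétitions dans les mots, *Discrete Appl. Math.* 7 (1984), 297–311.

[8] A. M. Shur, On ternary square-free circular words, *Electron. J. Combin.* 17 (2010), R140.

[9] A. M. Shur, Growth properties of power-free languages, *Comput. Sci. Rev.* 6 (2012), 187–208.
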